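\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Sharp stability bounds for reverse fractional integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sharp reverse Hardy--Littlewood--Sobolev inequality is stable, with an explicit constant, in every dimension $n\ge1$ and for every order $s>n$:
\[
\|I_sf\|_{L^{\frac{2n}{n-s}}}\ge C_{n,s}\|f\|_{L^{\frac{2n}{n+s}}}\exp\Big(\frac{s-n}{8n}\,\mathcal H(f)\Big).
\]
Here $\mathcal H(f)$ is the relative entropy with respect to the nearest optimizer. The coefficient $\frac{s-n}{8n}$ is within a factor $4$ of the best one for all $n$ and $s$.

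For $n\ge2$ and $n<s<n+2$ we also find the best stability constant exactly, for the quadratic form of $I_s$ and a stronger distance. It equals $\frac{\Gamma(n/2)\Gamma((n+s)/2)}{2\Gamma(n)\Gamma(s/2)}$. The endpoint $s\to n$ gives the best entropy stability constant for the logarithmic Hardy--Littlewood--Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}
For $s>0$ and a nonnegative measurable function $f$ on $\R^n$, let
\[
I_sf(x)=\int_{\R^n}|x-y|^{s-n}f(y)\,dy .
\]
When $s<n$ this is the Riesz potential, whose norm at the conformal exponent was found by Lieb \cite{L}. When $s>n$ the kernel grows and the Hardy--Littlewood--Sobolev (HLS) inequality changes direction. The sharp result is due to Dou and Zhu \cite{DZ}; see also Beckner \cite{B2} and Ng\^o and Nguyen \cite{NN}. From now on
\[
s>n,\qquad p=\frac{2n}{n+s}\in(0,1),\qquad q=\frac{2n}{n-s}<0 .
\]
\vskip0.2cm
\textbf{Theorem A. }\textit{For every} $f\ge0$,
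\[
\|I_sf\|_{L^q}\ge C_{n,s}\|f\|_{L^p},\qquad
C_{n,s}=\pi^{\frac{n-s}2}\frac{\Gamma(\frac s2)}{\Gamma(\frac{n+s}2)}\Big(\frac{\Gamma(n)}{\Gamma(\frac n2)}\Big)^{s/n}.
\]
\textit{With} $\kappa_n=\pi^{-n/2}\Gamma(n)/\Gamma(n/2)$\textit{, the optimizers of norm one form the set}
\[
\mathcal M=\Big\{\kappa_n^{1/p}\Big(\frac{\ell}{\ell^2+|x-x_0|^2}\Big)^{\frac{n+s}2}:\ \ell>0,\ x_0\in\R^n\Big\}.
\]
\vskip0.2cm
Power weights were treated by Chen, Liu, Lu and Tao \cite{CLLT}, and other variants in \cite{CDDFH,GPX}. Huang and Tang \cite{HT} recently characterized the weights for which the reverse inequality holds, and found the sharp power of the weight characteristic in its constant. Their bounds hold up to factors depending on $n$, $s$ and $p$, so they do not describe the functions that come close to equality.

That is the stability problem, which Brezis and Lieb \cite{BL} raised for the Sobolev inequality. Bianchi and Egnell \cite{BE} solved it by compactness, and Carlen \cite{C} obtained stability of the HLS inequality by duality. Explicit constants of the right size came much later, from Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.
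\vskip0.2cm
\textbf{Theorem B. }\textit{Let} $S_n$ \textit{be the sharp Sobolev constant. There is an explicit} $c>0$ \textit{such that, for} $n\ge3$,
\[
\|\nabla u\|_{L^2}^2-S_n\|u\|_{L^{\frac{2n}{n-2}}}^2\ge\frac cn\inf_h\|\nabla(u-h)\|_{L^2}^2,
\]
\textit{where} $h$ \textit{runs over the optimizers. The order} $1/n$ \textit{is optimal.}
\vskip0.2cm
Chen, Lu and Tang \cite{CLT1,CLT2} extended this theory to the HLS inequality with $s<n$. In none of these inequalities is the best stability constant known. For $s>n$, the closest work is that of K\"onig \cite{K} on the reverse Sobolev inequality of Frank, K\"onig and Tang \cite{FKT}. He proved its stability for $n<s<n+2$ by compactness and, using \cite{GYZ}, found the best constant for $n+2<s<n+4$. We know of no stability estimate for Theorem A that covers all $s>n$, even with an unspecified constant. We study two questions.
\begin{enumerate}
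\item Is Theorem A stable for every $s>n$, and how does the stability constant depend on $n$ and $s$?
\item Can the best stability constant be computed?
\end{enumerate}

For $0<\|f\|_{L^p}<\infty$ put $g=f^p/\|f\|_{L^p}^p$ and
\[
\mathcal H(f)=\inf_{U\in\mathcal M}\int_{\R^n}g\log\frac g{U^p}\,dx .
\]
This quantity dominates both $\frac12\inf_U\|g-U^p\|_{L^1}^2$ and $\inf_U\|g^{1/2}-U^{p/2}\|_{L^2}^2$. Our first theorem answers question (1). It shows that Theorem A improves to a weighted inequality with a larger exponent and the same constant.

\begin{theorem}\label{thm:all}
Let $n\ge1$, $s>n$ and $r=\frac{8n}{5n+3s}\in(p,1)$. For every $f\ge0$ with $0<\|f\|_{L^p}<\infty$,
\begin{equation}\label{eq:all}
C_{n,s}^{-1}\|I_sf\|_{L^q}\ \ge\ \inf_{U\in\mathcal M}\|f\|_{L^r(U^{p-r})}\ \ge\ \|f\|_{L^p}\exp\Big(\frac{s-n}{8n}\,\mathcal H(f)\Big).
\end{equation}
For each $n$ and $s$, the inequality between the outer terms fails if $\frac{s-n}{8n}$ is replaced by a number larger than $\frac{s-n}{2n}$.
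\end{theorem}

For question (2) we measure distance by the defect in the reverse H\"older inequality,
\[
\mathcal D(f)=\inf_{U\in\mathcal M}\Big(\int_{\R^n}fU^{p-1}dx\Big)^2-\|f\|_{L^p}^2 .
\]
It is finite when $\int f(1+|x|)^{s-n}dx<\infty$ and vanishes exactly on multiples of optimizers. Jensen's inequality gives $\mathcal D(f)\ge\frac{s-n}n\|f\|_{L^p}^2\,\mathcal H(f)$.

\begin{theorem}\label{thm:exact}
Let $n\ge2$ and $n<s<n+2$. For every $f\ge0$ with $\int f(1+|x|)^{s-n}dx<\infty$,
\begin{equation}\label{eq:exact}
C_{n,s}^{-1}\int_{\R^n}f\,I_sf\,dx-\|f\|_{L^p}^2\ \ge\ c_{n,s}\,\mathcal D(f),\qquad
c_{n,s}=\frac{\Gamma(\frac n2)\Gamma(\frac{n+s}2)}{2\,\Gamma(n)\Gamma(\frac s2)}\in\Big(\frac12,1\Big).
\end{equation}
The constant $c_{n,s}$ is the best possible. Equality holds only for multiples of optimizers.
\end{theorem}

For example, $c_{2,s}=s/4$. The constant is approached by two bubbles of equal mass moving apart.

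\begin{remark}
For $n=1$ and $1<s<3$ we obtain \eqref{eq:exact} only with the constant $1/4$. For $n+2\le s\le n+4$ the best constant is $1$; this follows at once from Lemma \ref{lem:center} and the eigenvalues \eqref{eq:eig}, and parallels K\"onig's result. We do not find the exact constant for $s>n+4$, and we do not treat the nonconformal exponents considered in \cite{HT}.
\end{remark}

At the endpoint $s=n$ one meets the logarithmic HLS inequality of Carlen and Loss \cite{CL} and Beckner \cite{B1}. Let $d\xi$ be the uniform probability measure on $\Sn$, and let $J_\phi$ be the Jacobian of a M\"obius map $\phi$ of $\Sn$.

\begin{theorem}\label{thm:end}
Let $n\ge2$. For every probability density $\nu$ on $\Sn$ with finite entropy,
\[
\int\nu\log\nu\,d\xi+n\iint\log|\xi-\eta|\,\big(\nu(\xi)\nu(\eta)-1\big)\,d\xi\,d\eta\ \ge\ \frac12\inf_\phi\int\nu\log\frac\nu{J_\phi}\,d\xi ,
\]
and $\frac12$ is the best possible constant.
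\end{theorem}

\begin{remark}
By duality, Theorem \ref{thm:end} implies the conjecture of Chang and Yang \cite{CY} and its higher-dimensional form: the constant in the Beckner--Onofri inequality is halved when the center of mass vanishes. This consequence is not new. Gui and Moradifam \cite{GM} proved it for $n=2$ with their sphere covering inequality. The case $n\ge3$ has been announced by Gui, Li, Wei and Ye \cite{GLWY}, who also use rigidity of stable critical points. Theorem \ref{thm:exact} places these results at the end of a family of sharp inequalities.
\end{remark}

The proofs use neither rearrangement nor Theorem A. For Theorem \ref{thm:exact} we test the second variation at a minimizer with coordinate functions, as Frank and Lieb \cite{FL} did for the HLS inequality. We combine this with one first-variation identity and with positive quadratic forms built from rotations. Theorem \ref{thm:all} then follows by induction from $s$ to $s+2$. The inductive step rests on a pointwise determinant inequality and on the Blaschke--Santal\'o inequality. The idea that a centering condition improves a reverse inequality, in connection with Blaschke--Santal\'o, comes from the work of Nakamura and Tsuji \cite{NT} in Gauss space.

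Section 2 transfers the problem to the sphere and proves three lemmas. Section 3 shows that the minimizers of a centered problem are constant. Theorems \ref{thm:exact} and \ref{thm:all} are proved in Section 4. Section 5 contains the endpoint theorem and the dual inequalities.

\section{Preliminaries}
Put $\gamma=\frac{s-n}2$, $\beta=n+\gamma$ and $N=n+1$, so that $p=n/\beta$ and $q=-n/\gamma$. Integrals and norms on $\Sn\subset\R^N$ refer to $d\xi$. For $\xi,\eta\in\Sn$ write
\[
t=\xi\cdot\eta,\qquad \delta=\delta(\xi,\eta)=\tfrac14|\xi-\eta|^2=\tfrac12(1-t)\in[0,1],
\]
and define
\[
B_\gamma(F,G)=\iint\delta^\gamma F(\xi)G(\eta),\qquad
b_\gamma=B_\gamma(1,1)=\frac{\Gamma(n)\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2)\Gamma(n+\gamma)},
\]
and $K_\gamma F(\xi)=b_\gamma^{-1}\int\delta^\gamma F(\eta)\,d\eta$. We use the same notation for measures. Note that $c_{n,s}=1/(2b_\gamma)$. By the Funk--Hecke formula (see \cite{FL}), $K_\gamma$ acts on spherical harmonics of degree $l$ as multiplication by
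\begin{equation}\label{eq:eig}
\lambda_l(\gamma)=\prod_{j=0}^{l-1}\frac{j-\gamma}{j+n+\gamma}.
\end{equation}

Let $\mathcal S:\R^n\to\Sn$ be the inverse stereographic projection. It pulls $d\xi$ back to $J\,dx$ with $J=\kappa_n(1+|x|^2)^{-n}$, and $\delta(\mathcal Sx,\mathcal Sy)=\frac{|x-y|^2}{(1+|x|^2)(1+|y|^2)}$. If $f=J^{1/p}\,F\circ\mathcal S$, then
\begin{equation}\label{eq:stereo}
\|f\|_{L^p}=\|F\|_p,\qquad \|I_sf\|_{L^q}=C_{n,s}\|K_\gamma F\|_q,\qquad \int fI_sf\,dx=C_{n,s}\int FK_\gamma F .
\end{equation}

For $v\in\R^N$ let $\omega_v(\xi)=\sqrt{1+|v|^2}+v\cdot\xi$. There is a M\"obius map $\phi_v$ with conformal factor $1/\omega_v$, and every M\"obius map is some $\phi_v$ followed by an isometry. Thus
\[
J_{\phi_v}=\omega_v^{-n},\qquad \delta(\phi_v\xi,\phi_v\eta)=\frac{\delta(\xi,\eta)}{\omega_v(\xi)\omega_v(\eta)} .
\]
For a function $G$ \emph{of weight} $k$ we write $G^v=(\omega_v^kG)\circ\phi_v^{-1}$. We give $F$ the weight $\beta$, $K_\gamma F$ the weight $-\gamma$, and $F^p$ the weight $n$. Then $K_\gamma(F^v)=(K_\gamma F)^v$, and the quantities in \eqref{eq:stereo} are invariant. The elements $U\in\mathcal M$ correspond to the functions $\omega_v^{-\beta}$, and
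\begin{equation}\label{eq:weighted}
\int_{\R^n}f^\rho U^{p-\rho}dx=\int F^\rho\omega_v^{\rho\beta-n}=\|F^v\|_\rho^\rho\qquad(\rho>0).
\end{equation}

The letter $\nu$ denotes a probability density, of weight $n$, with $H(\nu)=\int\nu\log\nu<\infty$. We have
\[
H(\nu^v)=H(\nu)+n\int\nu\log\omega_v,\qquad\text{and we set}\quad H_*(\nu)=\inf_vH(\nu^v).
\]
If $\|F\|_p=1$, then $\mathcal H(f)=H_*(F^p)$. We use Jensen's inequality in the form
\begin{equation}\label{eq:jensen}
\log\int G\ge\int\nu\log G-H(\nu).
\end{equation}
A measure or density $m$ on $\Sn$ is \emph{centered} if $\int\xi\,dm=0$. The first lemma is a form of Hersch's center of mass argument.

\begin{lemma}\label{lem:center}
Let $\theta>0$ and let $m$ be a finite positive measure that is not concentrated at one point. Then $\Psi(v)=\int\omega_v^\theta\,dm$ attains its minimum, and the following are equivalent: $v$ minimizes $\Psi$; $v$ is a critical point of $\Psi$; the image of $\omega_v^\theta m$ under $\phi_v$ is centered. Moreover, $H_*(\nu)=H(\nu)$ if $\nu$ is centered.
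\end{lemma}
\begin{proof}
The minimum exists because $\Psi(v)\ge|v|^\theta\min_{|e|=1}\int(1+e\cdot\xi)^\theta dm\to\infty$. By the group property it suffices to prove the equivalence at $v=0$, where $\nabla\Psi(0)=\theta\int\xi\,dm$. For $v=(\sinh\sigma)e$ with $|e|=1$, concavity of the logarithm gives
\[
\log\omega_v=\log(\cosh\sigma+e\cdot\xi\sinh\sigma)\ge\sigma\,e\cdot\xi .
\]
Hence $\int\log\omega_v\,dm\ge0$ for centered $m$. This proves the last assertion, and Jensen's inequality gives $\Psi(v)\ge\Psi(0)$.
\end{proof}

In particular, if $F\in L^1$ is nonzero, then some $F^v$ is centered, and for this $v$
\begin{equation}\label{eq:D}
\mathcal D(f)=\|F^v\|_1^2-\|F^v\|_p^2 .
\end{equation}

\begin{lemma}\label{lem:sum}
If $w_1+\dots+w_N=0$ and $w=\max_iw_i<1$, then
\[
\sum_i\frac{w_i^2}{1-w_i}\le\frac1{(1-w)(1+w/n)}\sum_iw_i^2 .
\]
\end{lemma}
\begin{proof}
Let $S$ be the left side, $Q=\sum w_i^2$ and $k=w/n$. The sums $\sum_i w_i^j/(1-w_i)$ for $j=0,1,2,3$ equal $N+S$, $S$, $S$ and $S-Q$. Therefore
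\[
0\le\sum_i\frac{(w-w_i)(w_i+k)^2}{1-w_i}=Q+Nwk^2-(1-w)(1+k)^2S .
\]
By Cauchy--Schwarz, $Q\ge w^2+w^2/n=Nwk$. So $Q+Nwk^2\le(1+k)Q$.
\end{proof}

The last lemma is a case of the moment-entropy inequalities of \cite{LYZ}.

\begin{lemma}\label{lem:moment}
Let $\gamma>1$. Among probability densities $\varrho$ on $\R^n$ with finite covariance matrix $\Sigma$, the ratio $\big(\int\varrho^{1-1/\beta}\big)^\beta/(\det\Sigma)^{1/2}$ is maximal for $\varrho_0=\mathrm{const}\cdot(1+|\zeta|^2)^{-\beta}$.
\end{lemma}
\begin{proof}
The ratio is affine invariant, so we may assume that $\varrho$ has the mean and covariance of $\varrho_0$. By concavity, $\varrho^{1-1/\beta}\le\varrho_0^{1-1/\beta}+(1-\frac1\beta)\varrho_0^{-1/\beta}(\varrho-\varrho_0)$. The last term has integral zero, since $\varrho_0^{-1/\beta}$ is a quadratic polynomial.
\end{proof}

\section{Rigidity of centered minimizers}
In this section $0<\gamma<1$ and $a=1-\gamma$, so $\beta=N-a$ and $\frac12<b_\gamma<1$. Let $c_0=\frac12$ if $n\ge2$, and $c_0=b_\gamma/4$ if $n=1$.

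\begin{proposition}\label{prop:centered}
If $F\in L^1(\Sn)$ is nonnegative and centered, then
\[
B_\gamma(F,F)\ge c_0\|F\|_1^2+(b_\gamma-c_0)\|F\|_p^2,
\]
with equality only for constant $F$.
\end{proposition}

For $0<c\le c_0$ let
\[
\Lambda_c=\inf\Big\{\frac{B_\gamma(F,F)-c}{\|F\|_p^2}:\ F\ge0,\ \int F=1,\ F\text{ centered}\Big\}.
\]
For a centered probability measure $m$ we have $\int\delta\,dm(\eta)=\frac12$. Hence
\begin{equation}\label{eq:ubounds}
\tfrac12\le\int\delta^\gamma\,dm(\eta)\le2^{-\gamma}\qquad\text{for all }\xi,
\end{equation}
and the first inequality is strict when $m$ has a density. In particular $\Lambda_c\ge\frac12-c$.

Given a centered probability density $F$, choose coordinates in which $M=\int\xi\otimes\xi\,F$ is diagonal, with entries $M_1\ge\dots\ge M_N$. Their sum is $1$. We write
\[
\av{\Phi}=\iint\Phi(\xi,\eta)F(\xi)F(\eta),\qquad z=\xi_1-\eta_1,\qquad \psi(x)=\frac{x^2}{1-ax}.
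\]

\begin{lemma}\label{lem:var}
If $c<\frac12$, then $\Lambda_c$ is attained. If $\Lambda_c>0$, then every minimizer $F$ is of class $C^1$ and satisfies
\begin{align}
\tfrac n4\av{\delta^{-a}z^2}&=\av{\delta^\gamma(1-\xi_1^2)}+c\,(NM_1-1),\label{eq:first}\\
-\av{\delta^\gamma\xi_i\eta_i}&\le\tfrac\gamma\beta\av{(\delta^\gamma-c)\xi_i^2}+c\gamma\,\psi(M_i),\qquad 1\le i\le N.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
\emph{Removing the constraint.} For a finite positive measure $m$ whose absolutely continuous part $m_{ac}$ is nonzero, let $\Psi_*(m)=\min_v\int\omega_v^\gamma\,dm$. We claim that
\begin{equation}\label{eq:free}
B_\gamma(m,m)-c\,\Psi_*(m)^2-\Lambda_c\|m_{ac}\|_p^2\ge0 .
\end{equation}
All three terms are M\"obius invariant. By Lemma \ref{lem:center} we may therefore assume that $m$ is centered, and then $\Psi_*(m)$ is its mass. Convolution with a zonal approximate identity preserves the mass and the centering, and by concavity it does not decrease $\|m_{ac}\|_p$. Since $B_\gamma$ is weakly continuous, \eqref{eq:free} follows from the definition of $\Lambda_c$.

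Suppose now that $m$ is a centered probability measure with second moment matrix $M$. Let $\chi$ be a signed measure with $m+\varepsilon\chi\ge0$, and put $\bar\chi=\int\xi\,d\chi$. We have
\[
\omega_v^\gamma=1+\gamma\,v\cdot\xi+\tfrac\gamma2\big(|v|^2-a(v\cdot\xi)^2\big)+O(|v|^3),
\]
and $I-aM$ is positive definite. The implicit function theorem gives a critical point $v=O(\varepsilon)$ of $\int\omega_v^\gamma\,d(m+\varepsilon\chi)$. It is a minimum by Lemma \ref{lem:center}, so
\begin{equation}\label{eq:expand}
\Psi_*(m+\varepsilon\chi)=1+\varepsilon\int d\chi-\frac{\gamma\varepsilon^2}2\,\bar\chi\cdot(I-aM)^{-1}\bar\chi+O(\varepsilon^3).
\end{equation}

\emph{Existence.} Let $c<\frac12$ and let $F_j$ be a minimizing sequence. Along a subsequence, $F_j$ converges weakly to a centered probability measure $m=F\,d\xi+m'$, with $m'$ singular, and $F_j^p$ converges weakly in $L^{1/p}$ to some $G$. Lower semicontinuity gives $G^{1/p}d\xi\le m$. Thus $G\le F^p$ and $\lim\|F_j\|_p\le\|F\|_p$. It follows that $0<B_\gamma(m,m)-c\le\Lambda_c\|F\|_p^2$. So $F\ne0$, and $m$ gives equality in \eqref{eq:free}.

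Put $u(\xi)=\int\delta^\gamma dm(\eta)$. Applying \eqref{eq:free} and \eqref{eq:expand} to $m-\varepsilon m'$ gives $\int(u-c)\,dm'\le0$. Since $u\ge\frac12>c$, we get $m'=0$.

\emph{First variation.} Let $\Lambda_c>0$, let $F$ be a minimizer, and let $u=b_\gamma K_\gamma F$. Then $u$ is continuous and $u>c$. The set $\{F=0\}$ is null. Otherwise, adding $\varepsilon$ times its indicator would increase $\|F\|_p^2$ by a term of order $\varepsilon^p$, and would change the other terms of \eqref{eq:free} by $O(\varepsilon)$. Multiplicative perturbations of $F$ now give
\begin{equation}\label{eq:EL}
F(u-c)=\Lambda_c\|F\|_p^{2-p}F^p .
\end{equation}
So $F$ is a multiple of $(u-c)^{-\beta/\gamma}$, and is bounded. Since $|\nabla_\xi\delta^\gamma|\le\delta^{\gamma-1/2}$ is integrable, $u$ and $F$ are of class $C^1$. Also $\nabla\big(F(u-c)\big)=-\frac n\gamma F\nabla u$.

Integrate this identity against $V=\xi_1(e_1-\xi_1\xi)$, whose divergence is $1-N\xi_1^2$. We get
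\[
\av{(\delta^\gamma-c)(1-N\xi_1^2)}=\frac n\gamma\int F\,V\cdot\nabla u=n\av{\delta^\gamma\Big(\frac{z^2}{4\delta}-\xi_1^2\Big)},
\]
where we symmetrized and used
\[
\big(V(\xi)\cdot\nabla_\xi+V(\eta)\cdot\nabla_\eta\big)\log\delta=\frac{z^2}{2\delta}-\xi_1^2-\eta_1^2 .
\]
This is \eqref{eq:first}.

\emph{Second variation.} Apply \eqref{eq:free} to $F(1+\varepsilon\xi_i)$. In \eqref{eq:expand} we have $\int d\chi=0$ and $\bar\chi=M_ie_i$. The coefficient of $\varepsilon^2$ must be nonnegative:
\[
\av{\delta^\gamma\xi_i\eta_i}+c\gamma\,\psi(M_i)+(1-p)\Lambda_c\|F\|_p^{2-p}\int F^p\xi_i^2\ \ge\ (2-p)\Lambda_c\|F\|_p^{2-2p}\Big(\int F^p\xi_i\Big)^2 .
\]
Since $1-p=\gamma/\beta$, \eqref{eq:EL} gives \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $0<c\le c_0$. A centered probability density $F\in C^1(\Sn)$ that satisfies \eqref{eq:first} and \eqref{eq:second} is constant.
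\end{lemma}
\begin{proof}
Suppose that $F$ is not constant. Put $X=M_1\ge1/N$ and $Y=1-X>0$.

\emph{Step 1: rotations.} For $i<j$ let $L_{ij}=\xi_i\partial_j-\xi_j\partial_i$. Integration by parts in both variables gives
\begin{equation}\label{eq:P}
P_{ij}:=\frac2{\gamma+1}B_{\gamma+1}(L_{ij}F,L_{ij}F)
=-\av{\delta^\gamma\Big(\xi_i\eta_i+\xi_j\eta_j+\gamma\frac{(\xi_i\eta_j-\xi_j\eta_i)^2}{2\delta}\Big)} .
\end{equation}
The function $L_{ij}F$ has no components of degree $0$ or $1$, and $\lambda_l(\gamma+1)>0$ for $l\ge2$. Hence $P_{ij}\ge0$, and $\sum_{i<j}P_{ij}>0$ because $F$ is not constant.

We have $|\int\xi_i\xi_jL_{ij}F|=|M_i-M_j|$ and $\int\xi_i^2\xi_j^2=\frac1{N(N+2)}$. Keeping only the component of $L_{ij}F$ along $\xi_i\xi_j$, and using $b_{\gamma+1}=b_\gamma\frac{n+2\gamma}{2\beta}$, we obtain
\begin{equation}\label{eq:Plow}
P_{ij}\ge\frac{\gamma N\Theta}{2\beta}(M_i-M_j)^2,\qquad
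\Theta=2b_\gamma\frac{(n+2-2a)(n+3)}{(n+2-a)(n+3-a)} .
\end{equation}
For an upper bound we use the identity
\begin{equation}\label{eq:taylor}
\psi(x)-\psi(x_0)-\psi'(x_0)(x-x_0)=\frac{(x-x_0)^2}{(1-ax_0)^2(1-ax)} .
\end{equation}
Since $\sum_{i<j}(\xi_i\eta_j-\xi_j\eta_i)^2=2\delta(1+t)$, it follows from \eqref{eq:P}, \eqref{eq:second} and \eqref{eq:taylor} that
\[
\sum_{i<j}P_{ij}=-\av{\delta^\gamma(\beta t+\gamma)}\le c\gamma\Big(\beta\sum_i\psi(M_i)-1\Big)=\frac{c\gamma N^2}\beta\sum_i\frac{(M_i-1/N)^2}{1-aM_i}.
\]
In particular the $M_i$ are not all equal. By \eqref{eq:Plow}, the left side is at least $\frac{\gamma N^2\Theta}{2\beta}\sum_i(M_i-1/N)^2$. Lemma \ref{lem:sum} with $w_i=a(M_i-1/N)/(1-a/N)$ now yields
\begin{equation}\label{eq:I}
\Theta\le\frac{2c\,(1-a/N)}{(1-aX)(1-aY/n)}\le\frac{2c}{1-aX}.
\end{equation}
The middle term is increasing in $X\ge1/N$.

\emph{Step 2: an upper bound for $X$.} Since $F$ is centered,
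\[
\av{z^2}=2X,\qquad\av{\delta z^2}=X+X^2,\qquad\av{\delta(1-\xi_1^2)}=Y/2 .
\]
Put $\Omega=\av{(\delta^\gamma-\delta)(1-\xi_1^2)}$ and $e=\frac12-c\ge0$. Then \eqref{eq:first} and \eqref{eq:ubounds} give
\begin{equation}\label{eq:Omega}
\tfrac n4\av{(\delta^{-a}-1)z^2}+e\,(NX-1)=\Omega\le\tfrac12Y(2^a-1).
\end{equation}
By Jensen's inequality and the concavity of $x^a$ on $[1,2]$,
\[
\av{(\delta^{-a}-1)z^2}\ge2X\Big[\Big(\frac2{1+X}\Big)^a-1\Big]\ge\frac{2XY}{1+X}(2^a-1).
\]
Therefore $(n-1)X\le1$.

\emph{Step 3: the case $n\ne2$.} If $n=1$, then $e\ge\frac14$, so \eqref{eq:Omega} gives $2X-1\le2Y$, that is, $X\le\frac34$. Dividing \eqref{eq:I} by $2b_\gamma$, we reach the contradiction
\[
\frac23\le\frac{4(1+2\gamma)}{(2+\gamma)(3+\gamma)}\le\frac18\Big(\frac1{1-3a/4}+\frac1{1-a/4}\Big)<\frac23 .
\]

Let $n\ge2$. Under $d\eta$ the variable $\delta$ has density proportional to $(\delta(1-\delta))^{n/2-1}$. Both this density and $\delta^\gamma+(1-\delta)^\gamma$ are nonincreasing in $|\delta-\frac12|$. By Chebyshev's inequality, $b_\gamma\ge\int_0^1\delta^\gamma d\delta$. Thus $2b_\gamma\ge1/(1-a/2)$, with equality for $n=2$. We also note that
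\begin{equation}\label{eq:small}
(1-a/4)(1-a/5)<1-2a/5 .
\end{equation}
If $n\ge4$, then $X\le\frac13$, while
\[
\Theta=2b_\gamma\Big(1-\frac{a(1+a)}{(n+2-a)(n+3-a)}\Big)\ge\frac{1-a/15}{1-a/2}>\frac1{1-a/3}.
\]
If $n=3$, then $X\le\frac12$, while \eqref{eq:small} gives
\[
\Theta\ge\frac{1-2a/5}{(1-a/2)(1-a/5)(1-a/6)}>\frac{1-a/4}{(1-a/2)(1-a/6)} .
\]
Both cases contradict \eqref{eq:I}.

\emph{Step 4: a second inequality for $n=2$.} Now $\Theta^{-1}=(1-a/4)(1-a/5)$. We use the single form $P_{23}$. On $\mathbb S^2\times\mathbb S^2$,
\[
\frac{(\xi_2\eta_3-\xi_3\eta_2)^2}{2\delta}=\xi_2\eta_2+\xi_3\eta_3+\frac{(1-\xi_1^2)+(1-\eta_1^2)+z^2}2-\frac{z^2}{2\delta}.
\]
Insert this in \eqref{eq:P}, and use \eqref{eq:first} and then \eqref{eq:second}. With $k=\frac{2-a}{3-a}$ and $\Xi=\av{(\delta^\gamma-\delta)z^2}$, the result is
\begin{align}
\gamma^{-1}P_{23}&=-\tfrac{1+\gamma}\gamma\av{\delta^\gamma(\xi_2\eta_2+\xi_3\eta_3)}-\tfrac12\av{\delta^\gamma z^2}+c(3X-1)\notag\\
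&\le k(\Omega+eY)+c(2-a)\big(\psi(M_2)+\psi(M_3)\big)+c(3X-1)-\tfrac12(X+X^2+\Xi).\label{eq:P23}
\end{align}
By \eqref{eq:taylor},
\[
\psi(M_2)+\psi(M_3)=\frac{Y^2}{2-aY}+R,\qquad R=\frac{(M_2-M_3)^2}{2(1-aY/2)(1-aM_2)(1-aM_3)} .
\]
We have $Y\le\frac23$, $(1-aM_2)(1-aM_3)\ge1-aY$ and $\frac{1-a/2}{1-2a/3}\le\frac1{1-2a/5}\le\Theta$. Hence, by \eqref{eq:Plow},
\[
c(2-a)R\le\frac{\Theta\,(M_2-M_3)^2}{2(1-a/3)}\le\gamma^{-1}P_{23}.
\]
So \eqref{eq:P23} remains true when $P_{23}$ and $R$ are both replaced by $0$. After substituting $c=\frac12-e$, the coefficient of $e$ on the right side is $(2-3Y)\big(\frac{kY}{2-aY}-1\big)\le0$. We conclude that
\begin{equation}\label{eq:A}
k\,\Omega\ge\frac\Xi2+\frac{aXY^2}{2(2-aY)} .
\end{equation}

To bound $\Xi$ from below we use
\[
(\delta^{-a}-1)\big((1+a)\delta+1-a\big)\ge2a(1-\delta),\qquad0<\delta\le1 .
\]
Indeed, the difference vanishes at $\delta=1$, and its derivative $(1-a)\big((1+a)\delta^{-a}-a\delta^{-a-1}-1\big)$ is nonpositive by the arithmetic-geometric mean inequality. Multiply by $z^2$, average, and use \eqref{eq:Omega}. This gives $(1+a)\Xi+2(1-a)\Omega\ge2aXY$. Combining it with \eqref{eq:A} and $\Omega\le\frac12Y(2^a-1)$, we obtain
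\begin{equation}\label{eq:II}
2X+\frac{(1+a)XY}{2-aY}\le\frac{5-3a}{3-a}\cdot\frac{2^a-1}a\le\frac65-\frac{(3a-1)^2}{10(3-a)} .
\end{equation}
The last step uses $\frac{2^a-1}a\le\frac{7+3a}{10}$, which holds because the left side is convex and $\log2<\frac7{10}$.

\emph{Step 5: conclusion for $n=2$.} Write $X=\frac12+\tau$. By \eqref{eq:I} and \eqref{eq:small} we have $X\ge\frac25$, and by \eqref{eq:II} we have $X\le\frac35$. Thus $|\tau|\le\frac1{10}$, $XY\ge\frac6{25}$ and $Y\ge\frac25$. Inserting the last two bounds in \eqref{eq:II} gives
\begin{equation}\label{eq:tau1}
\tau\le\frac{1-2a}{5(5-a)}-\frac{(3a-1)^2}{60}.
\end{equation}
By \eqref{eq:I}, $(1-aX)(1-aY/2)\le(1-a/3)(1-a/4)(1-a/5)$, which expands to
\begin{equation}\label{eq:tau2}
\tau(1+a\tau)\ge\frac{(1-2a)(4-a)}{60}\ge\frac{7(1-2a)}{120}.
\end{equation}
If $a<\frac12$, then $0<1+a\tau\le\frac{21}{20}$. So \eqref{eq:tau2} gives $\tau\ge\frac{1-2a}{18}$, whereas \eqref{eq:tau1} gives $\tau\le\frac{2(1-2a)}{45}$. This is impossible.

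If $a\ge\frac12$, then \eqref{eq:tau1} and $(3a-1)^2>2(2a-1)$ give $\tau<-\frac{2a-1}{15}$. Hence $\tau(1+a\tau)\le\frac9{10}\tau<-\frac3{50}(2a-1)$, which contradicts \eqref{eq:tau2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centered}]
Lemmas \ref{lem:var} and \ref{lem:rigid} give $\Lambda_c=b_\gamma-c$ whenever $c\le c_0$ and $c<\frac12$. Letting $c\to c_0$ proves the inequality. In particular $\Lambda_{c_0}=b_\gamma-c_0>0$. The two lemmas therefore apply with $c=c_0$ to any case of equality.
\end{proof}

\section{Stability bounds and sharpness}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
The hypothesis means that $F\in L^1(\Sn)$, and by invariance we may assume that $F$ is centered. By \eqref{eq:stereo} and \eqref{eq:D}, inequality \eqref{eq:exact} is then Proposition \ref{prop:centered} divided by $b_\gamma$. This also gives the cases of equality.

For sharpness, let $F$ be the uniform probability density on two antipodal caps of radius $\varepsilon$. It is centered. As $\varepsilon\to0$ we have $\|F\|_p\to0$ and $B_\gamma(F,F)\to\frac12$. So $\mathcal D(f)\to1$, and the left side of \eqref{eq:exact} tends to $1/(2b_\gamma)=c_{n,s}$.
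\end{proof}

We turn to arbitrary orders. For a positive continuous function $W$ on $\Sn$, put
\[
u_\gamma=K_\gamma(W^{-n-\gamma}).
\]
In the next two lemmas $\gamma>1$, so that $u_\gamma\in C^2$. Write $h=u_\gamma^{1/\gamma}=e^\varphi$ and
\[
A=2\nabla^2\varphi+2\nabla\varphi\otimes\nabla\varphi+(1-|\nabla\varphi|^2)I .
\]
For $n\ge3$ this is twice the Schouten tensor of the metric $h^{-2}g_{\Sn}$.

\begin{lemma}\label{lem:det}
The tensor $A$ is positive definite, and $(\det A)^{1/2}\ge u_{\gamma-1}^{\,\beta}\,u_\gamma^{1-\beta}$ at every point.
\end{lemma}
\begin{proof}
Fix $\xi$ and let $\zeta=\nabla_\xi\log\delta=-\frac{\eta-t\xi}{1-t}\in T_\xi\Sn$. Up to sign, $\eta\mapsto\zeta$ is the stereographic projection from $\xi$, and
\begin{equation}\label{eq:zeta}
1+|\zeta|^2=\delta^{-1},\qquad d\eta=\kappa_n\delta^nd\zeta,\qquad\nabla_\xi^2\log\delta=\tfrac12(|\zeta|^2-1)I-\zeta\otimes\zeta .
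\end{equation}
Thus $\varrho(\zeta)=\kappa_n(b_\gamma u_\gamma(\xi))^{-1}(\delta/W(\eta))^\beta$ is a probability density on $T_\xi\Sn$. Its covariance matrix $\Sigma$ is finite and positive definite. Differentiation under the integral sign gives
\[
\nabla\varphi=\int\zeta\varrho\,d\zeta,\qquad\nabla^2\varphi=\int(\nabla_\xi^2\log\delta)\,\varrho\,d\zeta+\gamma\Sigma .
\]
Hence $A=2(\gamma-1)\Sigma+(\operatorname{tr}\Sigma)I$. Minkowski's determinant inequality and $\operatorname{tr}\Sigma\ge n(\det\Sigma)^{1/n}$ give $\det A\ge(n+2\gamma-2)^n\det\Sigma$. By Lemma \ref{lem:moment},
\[
(\det A)^{1/2}\ge C\Big(\int\varrho^{1-1/\beta}d\zeta\Big)^\beta=C'\,u_{\gamma-1}^{\,\beta}\,u_\gamma^{1-\beta},
\]
where $C$ and $C'$ depend only on $n$ and $\gamma$. For $W=1$ every step is an equality, and $A=I$, $u_\gamma=u_{\gamma-1}=1$. So $C'=1$.
\end{proof}

The next lemma is a conformal relative of the inverse logarithmic Sobolev inequality of \cite{AKSW}. The map $T$ in its proof is familiar from the geometry of hypersurfaces in hyperbolic space \cite{EGM}. We use the Blaschke--Santal\'o inequality \cite[Section 10.5]{S}: if a convex body $L\subset\R^N$ has its centroid at the origin, and $L^\circ$ is its polar body, then $|L||L^\circ|\le|B^N|^2$.

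\begin{lemma}\label{lem:santalo}
For every $\nu$ we have $\int\nu\log\det A\le2H(\nu)-\frac12H_*(\nu)$.
\end{lemma}
\begin{proof}
Let $h_*(\eta)=\min_\xi h(\xi)/\delta(\xi,\eta)$. We first show that
\begin{equation}\label{eq:area}
\int h_*^n=\int h^n\det A .
\end{equation}
Define $\eta=T(\xi)$ by $\zeta(\xi,\eta)=\nabla\varphi(\xi)$, that is,
\[
T(\xi)=\frac{(|\nabla\varphi|^2-1)\xi-2\nabla\varphi}{1+|\nabla\varphi|^2}.
\]
Differentiating the defining equation and using \eqref{eq:zeta} gives $D_\eta\zeta\circ DT=A/2$. Since $D_\eta\zeta$ is conformal with factor $1/(2\delta)$, we get $|\det DT|=\delta(\xi,T\xi)^n\det A>0$. So $T$ is a covering map. It has no fixed point, hence is homotopic to the antipodal map and has degree $\pm1$. Therefore $T$ is a diffeomorphism.

The minimum defining $h_*(\eta)$ is attained at a critical point, which must be $T^{-1}\eta$. Thus $h_*(T\xi)=h(\xi)/\delta(\xi,T\xi)$, and a change of variables gives \eqref{eq:area}.

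Give $W$ and $h$ the weight $-1$. Then $h^v$ is the function associated with $W^v$, and $h_*$ transforms with weight $1$. So $\|h_*\|_n$ is invariant, and so is $\int\nu\log(h^n\nu)$. By Lemma \ref{lem:center} with $\theta=n+4$, we can choose $v$ such that $\tilde h=h^v$ makes $\tilde h^{-2N-2}$ centered. Let $L\subset\R^N$ be the star body with radial function $\tilde h^{-2}$. Its centroid is the origin. It is convex, because Lemma \ref{lem:det} applied to $W^v$ shows that
\[
\nabla^2(\tilde h^2)+\tilde h^2I=\tilde h^2\big(\tilde A+2\nabla\tilde\varphi\otimes\nabla\tilde\varphi+|\nabla\tilde\varphi|^2I\big)>0 .
\]
Since $-t\le\delta^2$ and $\delta\,\tilde h_*(\eta)\le\tilde h(\xi)$, each point $-\tilde h_*(\eta)^2\eta$ lies in $L^\circ$. The Blaschke--Santal\'o inequality gives $\int\tilde h^{-2N}\int\tilde h_*^{2N}\le1$. Hence
\[
\|\tilde h\|_{-2N}\ge\|\tilde h_*\|_{2N}\ge\|\tilde h_*\|_n=\|h_*\|_n .
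\]
Apply \eqref{eq:jensen} to $\tilde h^{-2N}$ and $\nu^v$. We obtain
\begin{align*}
\int\nu\log(h^n\nu)=n\int\nu^v\log\tilde h+H(\nu^v)&\ge\log\int h_*^n+\Big(1-\frac n{2N}\Big)H(\nu^v)\\
&\ge\log\int h_*^n+\tfrac12H_*(\nu).
\end{align*}
On the other hand, \eqref{eq:area} and \eqref{eq:jensen} give
\[
\log\int h_*^n\ge\int\nu\log\det A+\int\nu\log(h^n\nu)-2H(\nu).
\]
Adding the two inequalities proves the lemma.
\end{proof}

\begin{proposition}\label{prop:entropy}
Let $\gamma>0$ and $\int W^{-n}=1$. For every $\nu$,
\[
\int\nu\log u_\gamma\ge-\frac\gamma n\Big(H(\nu)-\frac14H_*(\nu)\Big).
\]
\end{proposition}
\begin{proof}
First let $0<\gamma\le1$. For every nonzero $F\ge0$ in $L^1$,
\begin{equation}\label{eq:base}
\int FK_\gamma F\ge\tfrac14\min_v\|F^v\|_1^2+\tfrac34\|F\|_p^2\ge\min_v\|F^v\|_1^{1/2}\,\|F\|_p^{3/2}\ge\|F\|_p^2 .
\end{equation}
For $\gamma<1$ this follows from Proposition \ref{prop:centered}, since $c_0/b_\gamma\ge\frac14$. For $\gamma=1$ it holds because $\int FK_1F=\|F\|_1^2$ for centered $F$.

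Since $\lambda_l(\gamma)\le0$ for $l\ge1$, we have $B_\gamma(F-G,F-G)\le0$ when $\int F=\int G$. By homogeneity, $B_\gamma(F,G)^2\ge B_\gamma(F,F)B_\gamma(G,G)$ for all nonnegative $F,G\in L^1$. Take $G=W^{-\beta}$ and $F=\nu/u_\gamma$. Then $\|G\|_p=1$, and \eqref{eq:base} gives
\[
1=\int FK_\gamma G\ge\min_v\|F^v\|_1^{1/4}\,\|F\|_p^{3/4}.
\]
Put $Z=\int\nu\log u_\gamma+\frac\gamma nH(\nu)$. By \eqref{eq:jensen},
\[
\log\|F\|_p\ge-Z,\qquad\log\|F^v\|_1=\log\int F\omega_v^\gamma\ge-Z+\frac\gamma nH(\nu^v).
\]
Hence $Z\ge\frac\gamma{4n}H_*(\nu)$, as claimed.

Now let $\gamma>1$, and assume the claim for $\gamma-1$. Put $Q=H(\nu)-\frac14H_*(\nu)$. Lemmas \ref{lem:det} and \ref{lem:santalo} give
\[
(\beta-1)\int\nu\log u_\gamma\ge\beta\int\nu\log u_{\gamma-1}-Q\ge-\frac{\beta(\gamma-1)+n}n\,Q .
\]
Since $\beta(\gamma-1)+n=\gamma(\beta-1)$, this is the claim for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
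Note that $\frac1r=1+\frac{3\gamma}{4n}$ and $\frac1p-\frac1r=\frac{s-n}{8n}$. Normalize $\|F\|_p=1$. Applying \eqref{eq:jensen} to $(F^v)^r$ and the density $(F^v)^p$ gives
\[
\log\|F^v\|_r\ge\Big(\frac1p-\frac1r\Big)H\big((F^v)^p\big)
\]
whenever the left side is finite. By \eqref{eq:weighted}, this is the second inequality in \eqref{eq:all}.

If $F\notin L^1$, then $K_\gamma F$ is infinite except possibly at one point, and the first inequality is trivial. Let $F\in L^1$. By Lemma \ref{lem:center} with $\theta=r\beta-n$, we may assume that $\nu=F^r/\int F^r$ is centered. Its entropy is finite because $\nu\in L^{1/r}$, and $H_*(\nu)=H(\nu)$.

Let $W$ be the multiple of $(K_\gamma F)^{1/\gamma}$ with $\int W^{-n}=1$. It is positive and continuous, and
\[
\|K_\gamma F\|_q=\int W^{-\beta}K_\gamma F=\int Fu_\gamma .
\]
By \eqref{eq:jensen} and Proposition \ref{prop:entropy},
\[
\log\|K_\gamma F\|_q\ge\int\nu\log F-\Big(1+\frac{3\gamma}{4n}\Big)H(\nu)=\log\|F\|_r .
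\]
This proves \eqref{eq:all}.

For the last assertion, let $F$ be the indicator of a set $E=-E$ with $0<|E|<1$. Then $\mathcal H(f)=\log(1/|E|)$ by Lemma \ref{lem:center}, and
\[
\|K_\gamma F\|_q\le\|K_\gamma F\|_1=|E|=\|F\|_p\exp\Big(\frac{s-n}{2n}\,\mathcal H(f)\Big).\qedhere
\]
\end{proof}

\section{Endpoint theorem and dual inequalities}
In this section $n\ge2$, and $G_l$ denotes the component of degree $l$ of a function $G$.

\begin{proof}[Proof of Theorem \ref{thm:end}]
Both sides are invariant under $\nu\mapsto\nu^v$. The function $v\mapsto\int\nu\log\omega_v$ tends to infinity with $|v|$, because $\int\nu\log(1+e\cdot\xi)$ is bounded below uniformly in $|e|=1$ by \eqref{eq:jensen}. At its minimum $\nu^v$ is centered. So we may assume that $\nu$ is centered, and the right side is then $\frac12H(\nu)$.

Proposition \ref{prop:centered} with $F=\nu$ reads
\[
\iint\frac{1-\delta^\gamma}\gamma\big(\nu(\xi)\nu(\eta)-1\big)\le\Big(b_\gamma-\frac12\Big)\frac{1-\|\nu\|_p^2}\gamma .
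\]
Let $\gamma\to0$. Then $\frac{1-\delta^\gamma}\gamma\uparrow-\log\delta$ and $\frac{\nu-\nu^p}{1-p}\uparrow\nu\log\nu$. Monotone convergence gives
\begin{equation}\label{eq:log}
-\iint\log\delta\,\big(\nu(\xi)\nu(\eta)-1\big)\le\frac1nH(\nu),
\end{equation}
which is the assertion. For the uniform density on two antipodal caps of radius $\varepsilon$, both sides of \eqref{eq:log} equal $\log(1/\varepsilon)+O(1)$. So the constant is sharp.
\end{proof}

\begin{remark}
By \eqref{eq:eig}, inequality \eqref{eq:log} says that $H(\nu)\ge n!\sum_{l\ge1}\frac{\Gamma(l)}{\Gamma(n+l)}\|\nu_l\|_2^2$ for centered $\nu$. Let $w$ be smooth with $\int w=0$ and $\int\xi e^w=0$, and take $\nu=e^w/\int e^w$. Then
\[
\log\int e^w=\int\nu w-H(\nu)\le\frac1{4\,n!}\sum_{l\ge1}\frac{\Gamma(n+l)}{\Gamma(l)}\|w_l\|_2^2 .
\]
This is the inequality of \cite{B1} with half its constant, as mentioned in the introduction.
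\end{remark}

The same duality applies before the limit. Let $n<s<n+2$. For a positive $u\in H^{s/2}(\Sn)$ put $\bar u=\int u$ and
\[
E(u)=\sum_{l\ge1}|\lambda_l(\gamma)|^{-1}\|u_l\|_2^2 ,
\]
which is comparable to $\|u-\bar u\|_{H^{s/2}}^2$. The reverse Sobolev inequality \cite{FKT} states that $\|u\|_q^2-\bar u^2+E(u)\ge0$. Its left side is M\"obius invariant when $u$ has weight $-\gamma$. By Lemma \ref{lem:center}, every $u$ has a M\"obius image for which $u^{q-1}$ is centered. The next result therefore gives an explicit stability constant, larger than $\frac12$ in every dimension, in the range where \cite{K} uses compactness.

\begin{proposition}
Let $n\ge2$ and $n<s<n+2$. If $u\in H^{s/2}(\Sn)$ is positive and $u^{q-1}$ is centered, then
\[
\|u\|_q^2-\bar u^2+E(u)\ge c_{n,s}E(u),
\]
and $c_{n,s}$ is the best constant in this statement.
\end{proposition}
\begin{proof}
Let $F=u^{q-1}/\int u^{q-1}$ and $\theta=\|F\|_p\le1$. Then $\int Fu=\theta\|u\|_q$. Proposition \ref{prop:centered} gives
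\[
\sum_{l\ge1}|\lambda_l(\gamma)|\,\|F_l\|_2^2=1-\int FK_\gamma F\le(1-c_{n,s})(1-\theta^2).
\]
Two applications of the Cauchy--Schwarz inequality yield
\begin{align*}
\bar u=\int Fu-\sum_{l\ge1}\int F_lu_l&\le\theta\|u\|_q+\sqrt{1-\theta^2}\,\sqrt{(1-c_{n,s})E(u)}\\
&\le\big(\|u\|_q^2+(1-c_{n,s})E(u)\big)^{1/2},
\end{align*}
which is the inequality.

For sharpness, let $m$ have mass $\frac12$ at each of $\pm e_1$, and put $u=K_\gamma m-c_{n,s}+\varepsilon$. This function is even, and it is positive by \eqref{eq:ubounds}. We have $\bar u=1-c_{n,s}+\varepsilon$ and $E(u)=1-B_\gamma(m,m)/b_\gamma=1-c_{n,s}$. Since $u\le\varepsilon+C|\xi-e_1|^{2\gamma}$, we have $\|u\|_q\to0$ as $\varepsilon\to0$. The left side divided by $E(u)$ therefore tends to $c_{n,s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKSW} S. Artstein-Avidan, B. Klartag, C. Sch\"utt and E. Werner, \emph{Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{262} (2012), 4181--4204.

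\bibitem{B1} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{B2} W. Beckner, \emph{Functionals for multilinear fractional embedding}, Acta Math. Sin. (Engl. Ser.) \textbf{31} (2015), 1--28.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BL} H. Brezis and E. H. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. \textbf{62} (1985), 73--86.

\bibitem{C} E. A. Carlen, \emph{Duality and stability for functional inequalities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 319--350.

\bibitem{CL} E. A. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

\bibitem{CDDFH} J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank and F. Hoffmann, \emph{Reverse Hardy--Littlewood--Sobolev inequalities}, J. Math. Pures Appl. \textbf{132} (2019), 133--165.

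\bibitem{CY} S.-Y. A. Chang and P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. \textbf{159} (1987), 215--259.

\bibitem{CLLT} L. Chen, Z. Liu, G. Lu and C. Tao, \emph{Reverse Stein--Weiss inequalities and existence of their extremal functions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8429--8450.

\bibitem{CLT1} L. Chen, G. Lu and H. Tang, \emph{Stability of Hardy--Littlewood--Sobolev inequalities with explicit lower bounds}, Adv. Math. \textbf{450} (2024).

\bibitem{CLT2} L. Chen, G. Lu and H. Tang, \emph{Optimal stability of Hardy--Littlewood--Sobolev and Sobolev inequalities of arbitrary orders with dimension-dependent constants}, Math. Ann.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. \textbf{13} (2025), 359--430.

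\bibitem{DZ} J. Dou and M. Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. IMRN \textbf{2015}, no.~19, 9696--9726.

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem{FKT} R. L. Frank, T. K\"onig and H. Tang, \emph{Reverse conformally invariant Sobolev inequalities on the sphere}, J. Funct. Anal. \textbf{282} (2022), 109339.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. \textbf{219} (2012), 55--67.

\bibitem{GYZ} R. Gong, Q. Yang and S. Zhang, \emph{A simple proof of reverse Sobolev inequalities on the sphere and Sobolev trace inequalities on the unit ball}, preprint (2025).

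\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$}, preprint (2026).

\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018), 1169--1204.

\bibitem{GPX} Q. Guo, Z. Pu and J. Xia, \emph{Some reverse Hardy--Littlewood--Sobolev type inequalities}, arXiv:2608.11818.

\bibitem{HT} L. Huang and H. Tang, \emph{Sharp weighted bounds for reverse fractional integral operators}, arXiv preprint (November 2026).

\bibitem{K} T. K\"onig, \emph{Stability inequalities with explicit constants for a family of reverse Sobolev inequalities on the sphere}, preprint (2025).

\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Moment-entropy inequalities}, Ann. Probab. \textbf{32} (2004), 757--774.

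\bibitem{NT} S. Nakamura and H. Tsuji, \emph{The functional volume product under heat flow}, preprint (2024).

\bibitem{NN} Q. A. Ng\^o and V. H. Nguyen, \emph{Sharp reversed Hardy--Littlewood--Sobolev inequality on $\mathbb R^n$}, Israel J. Math. \textbf{220} (2017), 189--223.

\bibitem{S} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
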